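# Beyond Vizing's bound for many colours: the approximability of the maximum k-edge-colourable subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a maximum $k$-edge-colourable subgraph of a simple graph can be approximated within $1-O(\log^4k/k^2)$, and that achieving $1-c/k^2$ is NP-hard. The best previous ratio for $k\ge8$ was $k/(k+1)$, from Vizing's theorem. For multigraphs we prove the corresponding bounds $1-O(\log^4k/k)$ and $1-c/k$. As a consequence, every simple $n$-vertex graph of maximum degree $\Delta$ with no overfull subgraph becomes $\Delta$-edge-colourable after deleting $O(n\log^4\Delta/\Delta)$ edges. We also answer two questions of Kamiński and Kowalik for all large $\Delta$, with the exact extremal constants.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. We write:

- $|G|$ for the number of edges of $G$;
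- $\nu_k(G)$ for the maximum number of edges in a $k$-edge-colourable subgraph;
- $\operatorname{dup}(G)$ for the least number of edges whose deletion makes $G$ simple.

For a vertex set $S$, $E[S]$ is the set of edges inside $S$, and $\delta(S)$ is the set of edges leaving $S$. When $|S|$ is odd, its *$k$-excess* is $|E[S]|-k(|S|-1)/2$, and $S$ is *overfull* if this is positive. Let $\omega_k(G)$ be the maximum total $k$-excess of a family of disjoint odd sets.

### Previous results

Feige, Ofek and Wieder [FOW] began the study of approximating $\nu_k$, which is APX-hard for every $k\ge2$. They observed that Vizing's theorem gives the ratio $k/(k+1)$ for simple graphs. For multigraphs their method gives $1-O(1/\sqrt k)$. Kamiński and Kowalik [KK], who survey these results, improved the ratio for simple graphs for $3\le k\le7$. To our knowledge, $k/(k+1)$ has not been improved for any $k\ge8$.

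Kamiński and Kowalik asked whether a connected simple graph of maximum degree $\Delta$ always has a $\Delta$-edge-colourable subgraph with a better fraction of its edges than $\Delta/(\Delta+1)$. Their Question 1 concerns odd $\Delta$, and their Question 2 concerns even $\Delta$ with $K_{\Delta+1}$ excluded. They settled $\Delta\le7$ and named $\Delta\ge8$ as their most important open problem.

Behind these questions is a more basic one: how much of the failure of $\Delta$-edge-colourability is explained by overfull sets? The Goldberg–Seymour theorem [CJZ] says that they are the only obstruction when at least $\Delta+1$ colours are available. Chen, Folz and Shan [CFS] recently proved the same for $\Delta$ colours in large simple graphs with $\Delta\ge2\lfloor(n-1)/8\rfloor$. Neither result covers sparse graphs with exactly $\Delta$ colours. There Vizing's theorem leaves up to $n/2$ edges uncoloured.

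### New results

Call $y\in\mathbb R^{E(G)}$ *feasible* if it is the mean of a random subgraph of maximum degree at most $k$, and $y(E[S])\le k(|S|-1)/2$ for every odd set $S$. Let $\operatorname{lp}_k(G)$ be the maximum total weight of a feasible vector. Clearly $\nu_k\le\operatorname{lp}_k$. Below, $C$, $c$ and $k_0$ are absolute positive constants.

**Theorem 1.** For every graph $G$ and $k\ge2$, with $\ell=\operatorname{lp}_k(G)$,
$$\nu_k(G)\ \ge\ \ell-C\log^4k\left(\frac{\ell}{k^2}+\frac{\min\{\operatorname{dup}(G),\ell\}}{k}\right).$$
A randomized polynomial-time algorithm finds and colours such a subgraph. Its approximation ratio is $1-O(\log^4k/k^2)$ for simple graphs and $1-O(\log^4k/k)$ for multigraphs.

**Theorem 2.** For every $k\ge2$, it is NP-hard to approximate $\nu_k$ within $1-c/k^2$ in simple graphs, or within $1-c/k$ in multigraphs.

**Theorem 3.** If $k\ge2$ and $\Delta(G)\le k$, then
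$$\omega_k(G)\ \le\ |G|-\nu_k(G)\ \le\ \omega_k(G)+C\log^4k\left(\frac{|G|}{k^2}+\frac{\operatorname{dup}(G)}k\right).$$

For simple graphs this error term is optimal up to the logarithmic factor. To see this, take disjoint copies of the class 2 graphs in [CFS], which have at most $4k+9$ vertices and no overfull set.

**Theorem 4.** Let $k\ge k_0$, and let $G$ be a connected simple graph with $\Delta(G)\le k$.

- If $k$ is odd, then $\nu_k(G)\ge\frac{k^2+k}{k^2+2k-1}|G|$.
- If $k$ is even and $G\ne K_{k+1}$, then $\nu_k(G)\ge\frac{k+2}{k+3}|G|$.

Both bounds are attained.

We do not compute $k_0$, and Theorem 1 improves on the known ratios only for large $k$. The questions of [KK] are not settled here for $8\le\Delta<k_0$.

### Method

We reduce to regular graphs with no overfull set, and remove random perfect matchings until the degree is $O(\log k)$. Removing a matching can create overfull sets. Section 3 shows how to prevent this while losing only $O(\log k)$ edges for each odd cut that becomes tight. A spectral argument shows that a simple graph acquires only $O(n/k)$ such cuts (Section 4).

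To colour the remainder, we repeatedly add part of a reserved bipartite graph and remove random matchings again. The remainder becomes almost bipartite, and König's theorem finishes the colouring (Sections 5 and 6).

Removing matchings and splitting along tight cuts goes back to Seymour [Se] and Plantholt [P]. Finishing with a bipartite remainder is used for dense graphs by Perković and Reed [PR]. Our rounding draws on Beck and Fiala [BF] and on the merging of matchings by Arora, Frieze and Kaplan [AFK]. Standard facts about matchings, permanents and polyhedra can be found in [Sc].

All implied constants are absolute. In Sections 2–8 we assume that $k$ is large, since Theorems 1 and 3 are trivial for bounded $k$. Edge sets are identified with their incidence vectors. For a vector or a matrix, $\|\cdot\|$ is the sum of the absolute values of the entries.

## 2. Odd cuts and repairs

An *$r$-graph* is an $r$-regular graph of even order with $|\delta(S)|\ge r$ for all odd $S$. By Edmonds' theorem, it has a random perfect matching that contains each edge with probability $1/r$.

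An odd cut is *nontrivial* if both sides have at least three vertices. Two cuts *cross* if all four intersections of their sides are nonempty. A *tight family* in an $r$-graph is a cross-free family of nontrivial odd cuts, each with exactly $r$ edges. On $n$ vertices it has at most $n$ members.

The next lemma is a standard uncrossing argument (compare [Se]).

**Lemma 5.** Let $\Delta(H)\le r$, and define overfull sets with respect to $r$.

(a) One can delete at most $\omega_r(H)$ edges so that no overfull set remains.

(b) If $H$ has even order and no overfull set, then it is a spanning subgraph of an $r$-graph.

*Proof.* Consider a graph with maximum degree at most $r$ and no overfull set. Put $\operatorname{def}(S)=\sum_{v\in S}(r-\deg v)$ and
$$p(S)=r|S|-2|E[S]|=|\delta(S)|+\operatorname{def}(S).$$
Odd sets have $p\ge r$; call them *full* if equality holds. Let $S,T$ be full. If $|S\cap T|$ is odd, submodularity shows that $S\cup T$ is full. Otherwise
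$$p(S)+p(T)\ge p(S\setminus T)+p(T\setminus S)+2\operatorname{def}(S\cap T)$$
shows that both differences are full and $\operatorname{def}(S\cap T)=0$.

(a) Delete a minimal set $F$ that leaves no overfull set. In $H-F$, the ends of each edge of $F$ have degree less than $r$ and lie in a common full set. Choose a family of full sets containing the edges of $F$, with minimum total size. Its members are disjoint, since two intersecting members could be replaced by their union or their differences. Their total excess in $H$ is $|F|$.

(b) Add edges as long as the hypotheses remain true. Suppose a vertex $u$ still has degree less than $r$. Every vertex of degree less than $r$ lies with $u$ in a full set. The union $S$ of these sets is full. Its complement is odd and has $p=|\delta(S)|=r-\operatorname{def}(S)<r$, a contradiction. ∎

**Pieces.** A cross-free family $\mathcal L$ of odd cuts on an even set $V$ is represented by a tree. Each vertex of $V$ is assigned to a node, and the tree edges correspond to the cuts.

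The *piece* at a node $z$ is obtained by contracting, for each tree edge at $z$, its far side to a single vertex. We call this vertex a *marker*. Pieces have even order, and their orders sum to $|V|+2|\mathcal L|$. An edge $uv$ has one projection in each piece on the tree path between the nodes of $u$ and $v$.

Conversely, suppose we are given an $r$-graph on the vertex set of each piece. For each tree edge, choose a bijection between the edges at its two markers, and concatenate the corresponding edges. This *gluing* gives an $r$-graph on $V$ in which every cut of $\mathcal L$ has $r$ edges.

It suffices to check this for one cut $\delta(W)$. For odd $S$, we may assume by complementing that $|S\cap W|$ is odd. Then
$$|\delta(S)|+r\ge|\delta(S\cap W)|+|\delta(V\setminus(S\cup W))|\ge2r.$$

For an edge weighting $y$ and a cross-free family $\mathcal L$ of nontrivial odd cuts, we use the following condition.

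> $(*)$ Every cut in $\mathcal L$ has weight exactly $r$. Every nontrivial odd cut that crosses no member of $\mathcal L$ has weight at least $r$.

**Lemma 6.** Let $I$ be a graph of even order $n$ with $\Delta(I)\le r$. Let $w\ge0$ be a weighting of vertex pairs such that $y=I+w$ and $\mathcal L$ satisfy $(*)$. Put $\Lambda=rn/2-|I|+\|w\|$. Then there is an $r$-graph with tight family $\mathcal L$, all but $O(\Lambda+|\mathcal L|)$ of whose edges belong to $I$.

*Proof.* Let $y_z$ be the projection of $y$ to the piece at $z$, with parallel weights added. Let $H_z=\lfloor y_z\rfloor$, which contains the projection of $I$. Put
$$q_z=\|y_z-H_z\|+\sum_v|\deg_{y_z}v-r|.$$

Root the tree. In all pieces together, at most $|\mathcal L|$ pairs consist of a parent marker and a child marker, and each loses less than $1$ in rounding down. Any pair of original vertices projects to a pair of another kind in at most three pieces: the two ends and the top of its tree path. Markers have degree exactly $r$, and the degree errors at original vertices sum to at most $2\Lambda$. Hence
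$$\sum_zq_z\le|\mathcal L|+3\|w\|+2\Lambda.$$

Delete at most $q_z$ edges from $H_z$ to make its maximum degree at most $r$. An odd set $S$ with $|S|\ge3$ then satisfies
$$2|E[S]|\le\sum_{v\in S}\deg_{y_z}v-y_z(\delta(S)).$$
If its complement has at least three vertices, then $(*)$ bounds its excess by $\frac12\sum_{v\in S}|\deg_{y_z}v-r|$. If its complement is a single vertex, its excess is at most $q_z/2$. Thus $\omega_r\le q_z$.

By Lemma 5, some $r$-graph on the piece contains all but $2q_z$ edges of $H_z$. Glue these graphs so as to restore every edge of $I$ whose projections all survived. At most $2\sum q_z$ edges of $I$ are lost, and $|I|\ge rn/2-\Lambda$. ∎

## 3. The rounding lemma

Regard each edge as two half-edges. An *$r$-selection* is a set of half-edges with exactly $r$ at each vertex. An *$r$-factor* is an $r$-regular spanning subgraph. Auxiliary edges introduced in a construction are called *new*, and are distinguished from all existing edges.

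**Lemma 7.** Let $1\le r\le k$, and let $\Gamma$ have even order $n$. Let $F$ be a random $r$-factor of $\Gamma$ whose mean $y_0$ gives weight at least $r$ to every odd cut. Then there are a random $r$-selection $X$ and a random $r$-graph $G'$ on $V(\Gamma)$, with a tight family $\mathcal L$, such that:

1. each half of an edge $e$ lies in $X$ with probability $y_0(e)$;
2. $G'$ consists of $t$ new edges and of edges of $\Gamma$ with both halves in $X$;
3. $\mathbb Et=O(\log k\cdot\mathbb E|\mathcal L|+n/k^2)$.

*Proof.* We maintain $r$-selections $X_1,\dots,X_m$, sets $I_i$ of edges with both halves in $X_i$, a vector $w\ge0$, and a growing family $\mathcal L$. The invariant is that
$$y=w+\frac1m\sum_iI_i$$
and $\mathcal L$ satisfy $(*)$. We track the quantity $\Lambda=rn/2-\|y-w\|+\|w\|$.

Initially $m$ is the least power of two with $m\ge|\Gamma|^2k^4$. The $I_i$ are independent samples of $F$, and $X_i$ is the set of halves of $I_i$. Let $\mathcal L=\emptyset$, and let $w$ be the positive part of $y_0-\frac1m\sum I_i$. Then $y\ge y_0$, so $(*)$ holds. Also $\mathbb E\Lambda\le|\Gamma|/\sqrt m\le n/k^2$.

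We now show how to halve $m$.

*Parametrization.* Pair up the selections, and consider a pair $(X,I),(X',I')$. At each vertex, match the $r$ half-edges of $X$ with those of $X'$, matching each common half-edge with itself. Call the matched pairs *ports*. Each of $I,I'$ is a matching on the $rn$ ports, so together they form paths and cycles. An edge in both forms a cycle of length two.

Give each component $P$ a variable $\theta_P\in[0,1]$, initially $1/2$. Summing over the components of all pairs, write
$$y=w+\frac2m\sum_P\bigl(\theta_P(I\cap P)+(1-\theta_P)(I'\cap P)\bigr).$$

To *break* an edge of $I$ or $I'$, remove it from that set and add its current contribution to $w$. The resulting components inherit the value $\theta_P$. Breaking leaves $y$ unchanged and increases $\Lambda$ by at most $4/m$.

First break edges so that each component has at most $b=mk^3$ ports. This takes at most $(m/2)(2rn/b)\le n/k^2$ breaks. Then perform the following round $\lceil\log_2b\rceil$ times.

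*One round.* Condition $(*)$ and the bounds $0\le\theta_P\le1$ define a polytope containing $\theta$. Replace $\theta$ by a random vertex of this polytope with mean $\theta$. If some nontrivial odd cut outside $\mathcal L$ crosses no member of $\mathcal L$ and now has weight $r$, add one such cut to $\mathcal L$. Then repeat with the new polytope.

When this stops, $\theta$ is a vertex whose only active constraints are coordinate bounds and the $|\mathcal L|$ equations. So at most $|\mathcal L|$ coordinates are fractional. In each fractional component with $p\ge2$ ports, break at most two edges to obtain components with at most $\lceil p/2\rceil$ ports. This ends the round.

*Merging.* A coordinate equal to $0$ or $1$ never changes, because its mean is preserved. After the last round, every fractional component is therefore a single port. It contains no edge and does not affect $y$. Round its variable to $0$ or $1$ at random, preserving the mean.

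On each component, now use $(X,I)$ if $\theta_P=1$, and $(X',I')$ otherwise. Each half-edge belongs to only one port, so each pair becomes a single $r$-selection. Thus $m$ is halved and the invariant holds.

*Conclusion.* Continue until $m=1$. The average indicator of a half-edge, extended affinely in $\theta$, is a martingale throughout. This proves (1).

Since $\Lambda$ is affine in $\theta$, the random moves preserve its expectation. Hence the final values satisfy
$$\mathbb E\Lambda\le\frac n{k^2}+\sum_{m=2,4,8,\dots}\frac4m\Bigl(\frac n{k^2}+2\lceil\log_2(mk^3)\rceil\,\mathbb E|\mathcal L|\Bigr)=O\Bigl(\frac n{k^2}+\log k\cdot\mathbb E|\mathcal L|\Bigr).$$
Lemma 6 now gives (2) and (3). ∎

By working in pieces, we pay for each tight cut only once.

**Lemma 8.** Let $G$ be a $j$-graph on $n$ vertices with a tight family $\mathcal L$, where $2\le j\le k$. There are a random matching $M\subseteq G$ and a random $(j-1)$-graph $G'$, with a tight family $\mathcal L'\supseteq\mathcal L$, such that:

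1. $G'$ consists of $t$ new edges and of edges of $G-M$;
2. each edge of $G$ lies in $M$ with probability at most $1/j$, and in $G'$ with probability at most $1-1/j$;
3. $|M|\ge n/2-t$, and at most $2t$ edges of $G$ lie in neither $M$ nor $G'$;
4. $\mathbb Et=O(\log k\cdot\mathbb E(|\mathcal L'|-|\mathcal L|)+n/k^2)$.

*Proof.* Each piece is a $j$-graph. In each piece, apply Lemma 7 with $r=j-1$ to the complement of a random perfect matching with marginals $1/j$. The resulting selection omits exactly one half-edge at each vertex, and that half-edge is uniformly distributed. Proceeding along the tree, we can therefore couple the outcomes so that the two markers of each cut omit the same edge of that cut.

At each marker, assign the ends of the new edges bijectively to the selected half-edges that are not used by retained edges. Glue along the $j-1$ selected edges of each cut to obtain $G'$. A concatenation with no new part is an edge of $G$ with both halves selected. Declare all other concatenations new.

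Let $\mathcal L'$ consist of $\mathcal L$ and the lifts of the tight families of the pieces. These cuts are distinct and cross-free. The orders of the pieces sum to at most $3n$, so (4) follows.

Let $M$ be the set of edges of $G$ with both halves omitted. Then (1) and (2) hold. If $b$ edges of $G$ lie in neither $M$ nor $G'$, counting edges gives $b=t+n/2-|M|$. The $n-2|M|$ edges with exactly one omitted half are among these $b$ edges. Hence $n/2-|M|\le t$, which gives (3). ∎

## 4. Few cuts become tight

For a real symmetric matrix $X$ with eigenvalues $\lambda_i$, and for $a\ge0$, let
$$\tau_a(X)=\sum_i\max\{\lambda_i-a,0\}=\max\sum_i(u_i^{\mathsf T}Xu_i-a),$$
where the last maximum is over all orthonormal systems $(u_i)$. We use
$$\tau_{a+b}(X+Y)\le\tau_a(X)+\tau_b(Y),\qquad\tau_0(X)\le\|X\|,\qquad a\,\tau_a(X)\le\operatorname{tr}X^2.$$
Write $A_G$ for the adjacency matrix of $G$. Split $G$ into a simple graph and $\operatorname{dup}(G)$ further edges. For $\Delta(G)\le k$, $r\ge k/200$ and $a\ge1/40$, this gives
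$$\tau_a(A_G/r)=O\bigl((n+\operatorname{dup}(G))/k\bigr).\tag{1}$$

**Lemma 9.** Let $\Delta(G)\le r$ and $\tau=\tau_{1/4}(A_G/r)$. Then $G$ has at most $4\tau$ disjoint overfull sets, and $\omega_r(G)\le2r\tau$. If $G$ is an $r$-graph, every tight family has at most $16\tau$ members.

*Proof.* Call a nonempty set $W$ *dense* if $2|E[W]|\ge r|W|/2$. Using normalized indicator vectors in the definition of $\tau$ shows that there are at most $4\tau$ disjoint dense sets. Overfull sets are dense and have excess at most $r/2$. This proves the first assertions.

Represent a tight family $\mathcal L$ by the sides that avoid a fixed vertex. These form a laminar family, and its $p$ minimal members are dense. At most $p$ members have two or more children. The members with exactly one child form at most $2p$ chains.

Pair off consecutive members of each chain. For a pair $S_1\subset S_2$, let $S_0$ be the child of $S_1$. Then $S_2\setminus S_0$ has at least four vertices and at most $2r$ leaving edges, so it is dense. If there are $q$ pairs, we have found $p+q$ disjoint dense sets, and $|\mathcal L|\le4p+2q\le16\tau$. ∎

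Fix $s=\lceil C_0\log k\rceil$, where $C_0$ is a sufficiently large constant. Let $Y$ be a sum of symmetric $n\times n$ martingale differences $\xi_i$ with operator norms at most $c_i$, where $\sum c_i^2\le8/s$. Then
$$\mathbb E\,\tau_{1/40}(Y)\le n/k.\tag{2}$$
Indeed, the conditional mean of $e^{\lambda\xi_i}$ is at most $e^{\lambda^2c_i^2/2}$ times the identity. The Golden–Thompson inequality $\operatorname{tr}e^{U+V}\le\operatorname{tr}(e^Ue^V)$ then gives $\mathbb E\operatorname{tr}e^{\lambda Y}\le ne^{4\lambda^2/s}$. For $\lambda\ge1$ we have $\tau_{1/40}(Y)\le e^{-\lambda/40}\operatorname{tr}e^{\lambda Y}$. Taking $\lambda=s/320$ proves (2).

**Lemma 10 (peeling).** Let $G$ be an $r$-graph on $n$ vertices, where $s\le r\le k$. There is a random choice of $r-s$ disjoint matchings of $G$, and of an $s$-graph $L$ edge-disjoint from them and possibly containing new edges, such that:

1. each edge of $G$ lies in $L$ with probability at most $s/r$;
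2. the expected number of edges of $G$ in neither $L$ nor the matchings is $O\bigl(\log k\cdot(\tau_{1/8}(A_G/r)+n/k)\bigr)$.

*Proof.* Start from $G_r=G$ and the empty tight family, and apply Lemma 8 for $j=r,\dots,s+1$. We obtain matchings $M_j$, graphs $G_{j-1}$, numbers $t_j$, and a final tight family $\mathcal L$ of $L=G_s$. Use the matchings $M_j\cap G$. Assertion (1) follows by multiplying the factors $1-1/j$.

With $T=\sum t_j$, at most $2T$ edges are lost, and
$$\mathbb ET=O(\log k\cdot\mathbb E|\mathcal L|+n/k).\tag{3}$$

Put $X_j=A_{G_j}/j$, and let $\mathbb E_j$ denote expectation given the history before step $j$. We have $A_{G_{j-1}}=A_{G_j}-A_{M_j}+R_j$ with $\|R_j\|\le6t_j$. Therefore
$$X_{j-1}-X_j=\frac{\mathbb E_jA_{M_j}-A_{M_j}}{j-1}+\frac{X_j-\mathbb E_jA_{M_j}+R_j}{j-1}.$$
By Lemma 8, the matrix $X_j-\mathbb E_jA_{M_j}$ is entrywise nonnegative, with entry sum $n-2\mathbb E_j|M_j|\le2\mathbb E_jt_j$.

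Summing over $j$ gives $X_s=X_r+Y+Z$. Here $\mathbb E\|Z\|\le8\,\mathbb ET/s$, and (2) applies to $Y$ with $c_j=2/(j-1)$. By Lemma 9,
$$\mathbb E|\mathcal L|\le16\bigl(\tau_{1/8}(X_r)+n/k+8\,\mathbb ET/s\bigr).$$
Substitute this into (3). For large $C_0$, the coefficient of $\mathbb ET$ on the right is at most $1/2$, and assertion (2) follows. ∎

## 5. A bipartite reserve

Let $D=\lfloor k/100\rfloor$. We use three known results.

- By the Egorychev–Falikman theorem, a simple $k$-regular graph on $n$ vertices has at least $(k/e)^n$ directed cycle factors. Cycles of length two are allowed.
- A uniformly random such factor has $O(n\log k/k)$ cycles in expectation [CDG+, Theorem 1.1].
- By Brègman's inequality, applied to both sides, a simple bipartite graph has at most $\prod_vg(\deg v)^{1/2}$ perfect matchings. Here $g(d)=(d!)^{1/d}$ and $g(0)=0$.

**Lemma 11.** Let $H$ be a simple graph on $n$ vertices with $\Delta(H)\le k$ and $|H|=kn/2-q$. Then $H$ has a bipartite subgraph with maximum degree at most $D$ and at least $Dn/2-O(n\log^2k+q)$ edges.

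*Proof.* Take $2k$ copies of $H$, and on the copies of each vertex $v$ add a $(k-\deg v)$-regular subgraph of $K_{k,k}$. This adds $2kq$ edges and gives a simple $k$-regular graph. By averaging over the copies, it suffices to treat $q=0$. In particular, $n>k$.

Let $Z_\lambda(H)=\sum_M\lambda^{|M|}$, summed over all matchings.

*A lower bound.* At least $\frac12(k/e)^n$ cycle factors have at most $t=O(n\log k/k)$ cycles. In such a factor, delete one edge from each odd cycle and split the remaining edges alternately into two matchings. Their total size is at least $n-t$, and they determine the factor up to the orientations of its cycles. Thus $Z_k(H)^2\ge2^{-t-1}(k/e)^nk^{n-t}$, and
$$Z_k(H)\ge(k^2/e)^{n/2}\exp\bigl(-O(n\log^2k/k)\bigr).\tag{4}$$

*Choosing the bipartition.* Choose a matching $M$ with probability $k^{|M|}/Z_k(H)$. Then choose uniformly one of the $2^{n-|M|}$ vertex two-colourings that separate the ends of every edge of $M$. Let $J$ be the graph of bichromatic edges.

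A given two-colouring has probability $Z_{2k}(J)/(2^nZ_k(H))$. So $Z_{2k}(J)\ge Z_k(H)/4$ with probability at least $3/4$.

Given $M$, the size $|J|$ has mean at most $kn/4+n/4$. Its variance is $O(kn)$, because each edge indicator is correlated with at most three others. By Chebyshev's inequality, with probability at least $1/2$ we have both
$$Z_{2k}(J)\ge Z_k(H)/4\quad\text{and}\quad|J|\le kn/4+O(n).\tag{5}$$
Fix such a $J$.

*An upper bound.* The function $g$ is increasing. For $d\le k$, Stirling's formula gives
$$g(d)\le\frac{d+O(\log k)}e\le\frac k{2e}\exp\frac{2d-k+O(\log k)}k.$$
If a set $U$ omits $h$ vertices, then (5) gives $\sum_{v\in U}(2\deg_Jv-k)\le kh+O(n)$. By Brègman's inequality, the perfect matchings of $J[U]$, each weighted by $(2k)^{|U|/2}$, have total weight at most
$$K(e/k)^h,\qquad\text{where }K=(k^2/e)^{n/2}\exp\bigl(O(n\log k/k)\bigr).\tag{6}$$

By the max-flow min-cut theorem, a largest subgraph of $J$ with maximum degree at most $D$ has $D|W|+|F|$ edges, for some vertex set $W$ and $F=E(J-W)$. Put $a=n/2-|W|$. This subgraph has at most $Dn/2$ edges, so $|F|\le Da$.

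A matching of $J$ with $u$ uncovered vertices and $f$ edges in $F$ satisfies $(n-u)/2\le|W|+f$. Hence $u+f\ge a$. Choose these vertices and edges first, and apply (6) to the remaining vertices. This gives
$$\begin{aligned}Z_{2k}(J)&\le K\sum_{u,f}e^{u+f-a}\binom nu\binom{|F|}f(2k)^f(e/k)^{u+2f}\\&\le K\exp\bigl(-a+e^2n/k+2e^3|F|/k\bigr)\\&\le K\exp\bigl(-a/2+e^2n/k\bigr).\end{aligned}$$
Comparing with (4) and (5) gives $a=O(n\log^2k/k)$. The subgraph has at least $D|W|=Dn/2-Da$ edges. ∎

The next lemma lets us set aside the reserve without much damage to odd cuts. It uses the forest certificates of Nagamochi and Ibaraki [NI].

**Lemma 12.** Let $G$ be $k$-regular on $n$ vertices, and put $N=n+\operatorname{dup}(G)$. Let $R\subseteq G$ have maximum degree at most $D$. There is a set $F$ of $O(N)$ edges with the following property. If $B\subseteq R-F$ and $\Delta(B)\le d$, then every cut with at least $k$ edges in $G$ has at least $k-4d$ edges in $G-B$.

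*Proof.* Note that $N>k$. Let $H$ be a maximal simple subgraph of $G-R$. All but $n_0=O(N/k)$ *exceptional* vertices have degree at least $k/2$ in $H$.

Start with the partition $\{V\}$. While possible, split a part into two sets of at least $12$ vertices that are joined by fewer than $k$ edges of $H$. Suppose this ends with $p$ parts. Then fewer than $kp$ edges of $H$ join different parts.

A part with at most $k/4$ vertices and no exceptional vertex sends out at least $12\cdot k/4=3k$ edges. There are at most $2p/3$ such parts. Hence $p\le3(4n/k+n_0)=O(N/k)$.

Call a vertex *loose* if it has fewer than $k/4$ neighbours in $H$ within its own part. There are at most $n_0+8p$ loose vertices. Refine the partition by making them singletons, and call the resulting $O(N/k)$ sets *classes*.

Contract the classes in $G$, and remove a maximal spanning forest $5k$ times in succession. Let $F$ be the union of these forests. Then $|F|=O(N)$. A cut that splits no class either lies entirely in $F$ or contains at least $5k$ edges of $F$.

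Suppose $\delta(S)$ has fewer than $k$ edges in $G-B$, which contains $H\cup F$. By the stopping rule, each part has at most $11$ vertices on its smaller side of this cut. Each of these vertices that is not loose sends more than $k/5$ edges of $H$ to the other side of its part. So there are at most four such vertices in total.

Move them across the cut. The new cut splits no class and has fewer than $5k$ edges of $F$, so it lies in $F$. Every edge of $B\cap\delta(S)$ therefore meets a moved vertex, and there are at most $4d$ such edges. ∎

## 6. Colouring k-graphs

**Proposition 13.** Let $G$ be a $k$-graph on $n$ vertices, and put $N=n+\operatorname{dup}(G)$. Then all but $O(N\log^4k/k)$ edges of $G$ can be properly coloured with $k$ colours.

*Proof.* Put $h=\lceil\log_2k\rceil$ and $d=39sh=O(\log^2k)$.

*The reserve.* Apply Lemma 11 to a maximal simple subgraph of $G$ to obtain $R$, and take $F$ from Lemma 12. By König's theorem, $R-F$ splits into $D$ matchings. Their average size is $n/2-O(N\log^2k/k)$.

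Choose $d$ of these matchings independently and uniformly, conditioned on their being distinct. This event has probability at least $1/2$, so conditioning at most doubles the expectation of a nonnegative variable. Group the matchings into graphs $B_1,\dots,B_h$, with $39s$ matchings in each. Let $B=\bigcup B_i$, and put
$$b_i=39sn/2-|B_i|,\qquad b=\sum_ib_i,\qquad\sigma_i=\tau_{1/20}\bigl(A_{B_i}/(40s)\bigr).$$
Then
$$\mathbb Eb=O(N\log^4k/k),\qquad\mathbb E\sigma_i=O(N/k).\tag{7}$$
For the second bound, apply (1) to the unconditioned mean $\frac{39}{40}A_{R-F}/D$, and (2) to the deviation from that mean.

*Phase 0.* Let $r=k-d$. Delete at most $2b$ edges from $G-B$ to make its maximum degree at most $r$. By Lemma 12, each odd set $S$ has $r$-excess at most
$$\frac12\Bigl(3d+\sum_{v\in S}(d-\deg_Bv)\Bigr).$$
By (1) and Lemma 9, there are only $O(N/k)$ disjoint overfull sets. So Lemma 5 gives an $r$-graph $Q_0$ that differs from $G-B$ in $O(b+dN/k)$ edges.

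By (1) and (7), $\mathbb E\tau_{1/8}(A_{Q_0}/r)=O(N/k)$. Apply Lemma 10 to $Q_0$. This uses $k-d-s$ colours, leaves an $s$-graph $L_0$, and loses $O(N\log k/k)$ further edges in expectation.

*Phase $i$, for $1\le i\le h$.* The graph $L_{i-1}\cup B_i$ has maximum degree at most $40s$. The matrix $A_{L_{i-1}}/(40s)$ has operator norm $1/40$, so
$$\tau_{1/8}\bigl(A_{L_{i-1}\cup B_i}/(40s)\bigr)\le\sigma_i.$$
By Lemmas 9 and 5, changing $O(s\sigma_i+b_i)$ edges gives a $40s$-graph $Q_i$. It satisfies $\tau_{1/8}(A_{Q_i}/(40s))=O(\sigma_i+b_i/s)$.

Apply Lemma 10 to $Q_i$. This uses $39s$ colours and leaves an $s$-graph $L_i$. Given the reserve, the expected loss in this phase is $O(s\sigma_i+b_i+sn/k)$.

*The last $s$ colours.* An edge of $L_0$ survives each later phase with conditional probability at most $1/40$. So $L_h$ contains at most $sn/k$ edges of $L_0$ in expectation. Discard them. Every other edge of $G$ in $L_h$ lies in the bipartite graph $B$, so König's theorem colours these edges with $s$ colours.

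We have used $(k-d-s)+39sh+s=k$ colours. By (7), the total expected loss is $O(N\log^4k/k)$. ∎

## 7. Proofs of Theorems 1 and 3

Let $G$ have $n$ vertices, and let $y$ be an optimal feasible vector, of weight $\ell$. We may assume that $G$ has an edge, so $\ell\ge1$. By Edmonds' theorem, $y/k$ is the mean of a random matching. Fix a set of $\operatorname{dup}(G)$ edges whose deletion makes $G$ simple, and let $u$ be its $y$-weight. Then $u\le\min\{\operatorname{dup}(G),\ell\}$.

**Step 1: merging vertices of small degree.** Choose a prime $q$ with $nk<q<2nk$. Take copies of $(G,y)$ indexed by the points of the plane $\mathbb F_q^2$. Assign a different parallel class of lines to each vertex of $G$.

For each $v$ with $\deg_yv\le k/4$, and each line in its class, partition the copies of $v$ on that line into groups. Each group should have total $y$-degree at most $k/2$, and all but at most one should have total $y$-degree at least $k/4$. Identify each group to a single *merged* vertex.

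The resulting graph $G_1$ has at most $8q^2\ell/k+nq=O(q^2\ell/k)$ vertices. Two copies share at most one vertex, so no further parallel edges arise.

We check that $y$ is feasible on $G_1$. The convex hull of the subgraphs of maximum degree at most $k$ is described [Sc, Chapter 33] by $0\le y\le1$, the degree bounds, and
$$\sum_{v\in S}(k-\deg_yv)+y(\delta(S)\setminus F)+\sum_{e\in F}(1-y_e)\ge1$$
for all $S$ and $F\subseteq\delta(S)$ with $k|S|+|F|$ odd. This inequality is immediate if $S$ contains a merged vertex. Otherwise both its left side and $k|S|+|F|$ are sums over the copies. Some copy has odd parity, and it supplies the bound.

It remains to show that $k|S|-2y(E[S])\ge k$ for odd $S$. This is immediate if $S$ contains two merged vertices. Otherwise $G_1[S]$ consists of subgraphs of the copies that are disjoint except for at most one merged vertex, which has $y$-degree at most $k/2$. Their random matchings with mean $y/k$ can be coupled so that no two cover that vertex. So $y/k$ on $G_1[S]$ is the mean of a random matching, and the inequality follows.

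**Step 2: making the weights regular.** Take $2k$ copies of $G_1$. Join the copies of each vertex $v$ by a $K_{k,k}$ whose edges have weight $(k-\deg_yv)/k$. Call the resulting graph $\Gamma$ and its weighting $y_0$.

The vector $y_0$ is the mean of a random $k$-factor. To see this, use in every copy the same random subgraph with maximum degree at most $k$ and mean $y$. Complete the degrees using uniformly chosen members of a 1-factorization of each $K_{k,k}$. The same construction, starting from a random matching, shows that $y_0/k$ is the mean of a random perfect matching. So all odd cuts have weight at least $k$.

**Step 3: rounding and colouring.** The graph $\Gamma$ contains $m=2kq^2$ edge-disjoint copies of $G$. Put $N=|V(\Gamma)|+mu=O(m(\ell/k+u))$.

Apply Lemma 7 with $r=k$. The resulting $k$-graph satisfies $\mathbb E\operatorname{dup}(G')\le mu+\mathbb Et$. By (1) and Lemma 9, $\mathbb E|\mathcal L|=O((N+\mathbb Et)/k)$. Lemma 7(3) then gives $\mathbb Et=O(N\log k/k)$.

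All but $2t$ of the selected half-edges lie on edges of $\Gamma$ that are retained in $G'$. So $G'$ contains at least $m\ell-\mathbb Et$ edges from the copies of $G$ in expectation. Proposition 13 colours all but $O(N\log^4k/k)$ of them in expectation. The best copy therefore has at least
$$\ell-O\bigl((\ell/k+u)\log^4k/k\bigr)$$
coloured edges in expectation. This is the bound in Theorem 1.

**Running time.** All graphs and numbers of iterations above are polynomial in the input size and $k$. The steps that are not elementary are handled as follows.

- Finding $y$, detecting overfull sets, and writing points of our polytopes as convex combinations of vertices take polynomial time by the ellipsoid method and odd-cut separation [GLS].
- To separate $(*)$, work in each piece. Prescribe two vertices on each side of the cut in all possible ways, and minimize the cut function over odd sets subject to this prescription [GLS, Section 10.4].
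- Each move to a vertex in Lemma 7 multiplies the common denominator by a determinant of polynomial bit length. So all bit lengths stay polynomial.
- For the coupling in Lemma 8, rerun each child piece until it agrees with its parent. This takes $j$ trials in expectation.
- The matching in Lemma 11 can be sampled to any fixed accuracy in total variation in polynomial time [JS]. Repeat until the maximum flow meets the stated bound.

The output never has more than $\ell$ edges. Markov's inequality and repetition therefore turn the bound in expectation into a bound with high probability. This proves Theorem 1. ∎

For Theorem 3, the lower bound holds because a matching has at most $(|S|-1)/2$ edges inside an odd set $S$. Lemma 5(a) gives $|G|-\omega_k(G)\le\operatorname{lp}_k(G)\le|G|$, so Theorem 1 gives the upper bound. ∎

## 8. Proof of Theorem 4

We use the following case of a theorem of Shan [Sh]. A simple graph of sufficiently large odd order $m$, with minimum degree at least $0.9m$, maximum degree $k$, and at most $k(m-1)/2$ edges, is $k$-edge-colourable.

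Let $\beta=1/(k+3)$ for even $k$, and $\beta=(k-1)/(k^2+2k-1)$ for odd $k$. In both cases $\beta=1/k-O(1/k^2)$. Put
$$\eta=(1-\beta)/2,\qquad\phi(G)=\beta|G|+\eta\operatorname{dup}(G).$$
We prove the stronger statement that $|G|-\nu_k(G)\le\phi(G)$ for every graph with $\Delta(G)\le k$, provided that no component is $K_{k+1}$ when $k$ is even. Let $G$ be a counterexample with the fewest edges.

**Finding a near-clique.** By Theorem 3, $\omega_k(G)>(1-\varepsilon)\phi(G)$, where $\varepsilon=O(\log^4k/k)$. For disjoint sets $S_i$ we have $\sum\phi(G[S_i])\le\phi(G)$. So some overfull set $S$ has excess $x>(1-\varepsilon)\phi(G[S])$.

Put $m=|S|$, $u=\operatorname{dup}(G[S])$ and $p=k-2x=km-2|E[S]|$. Then $p\ge|\delta(S)|$, and $x\le k/2$. Thus
$$\phi(G[S])-x=\eta(p+u)+\frac k2(\beta m-1)\le O(\log^4k).\tag{8}$$
Also
$$u\ge|E[S]|-\binom m2=x+\frac{(m-1)(k-m)}2.\tag{9}$$

If $m=3$, then (9) gives $p+u\ge3k/2-3$, which contradicts (8). If $5\le m\le k$, then (8) and (9) give $(4\eta-1)(k-m)\le O(\log^4k)$. So in every case $m\ge k-O(\log^4k)$.

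Now (8) shows that $p$, $u$ and $|m-k|$ are all $O(\log^4k)$. In particular $u<x$, so (9) forces $m\ge k+1$.

We claim that
$$\phi(G[S])-x\ge\eta\max\{p-2,0\}.\tag{10}$$
We use the identity in (8).

- If $k$ is odd, then $m\ge k+2$ and $p\ge1$. The left side is at least $\eta(p-1)$.
- If $k$ is even and $m\ge k+3$, the left side is at least $\eta p$.
- If $k$ is even and $m=k+1$, the left side is at least $\eta(p+u-2)$. Since $p$ is even, this suffices unless $p=0$. In that case $G[S]$ is a $k$-regular component other than $K_{k+1}$, with $u\ge1$ nonadjacent pairs. If $u=1$, regularity would force the nonadjacent pair to be the doubled pair. So $u\ge2$.

**Colouring the near-clique.** Delete $u$ edges from $G[S]$ to make it simple. Then delete a matching of $x-u$ edges, which exists by Dirac's theorem. The remaining graph has exactly $k(m-1)/2$ edges, maximum degree $k$, and minimum degree at least $k-p-u-1$. By Shan's theorem it is $k$-edge-colourable.

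Each colour is missing at exactly one vertex of $S$. So the edges of $\delta(S)$ can be given pairwise distinct colours, each missing at the corresponding end in $S$.

**Reduction.** If the edges of $\delta(S)$ have at least two distinct ends outside $S$, contract $S$ to a vertex. Otherwise delete $S$ and turn the edges of $\delta(S)$ into pendant edges. The resulting graph $G'$ satisfies the hypotheses, and
$$|G'|=|G|-|E[S]|,\qquad\operatorname{dup}(G')\le\operatorname{dup}(G)-u+\max\{p-2,0\}.$$

By minimality, all but $\phi(G')$ edges of $G'$ can be coloured. The coloured edges of $\delta(S)$ receive distinct colours. After permuting the colours inside $S$, the two colourings therefore combine. By (10), at most $x+\phi(G')\le\phi(G)$ edges remain uncoloured. This is a contradiction.

**Sharpness.** For even $k$, take the complement of a cycle of length $k+3$. For odd $k$, take the graph $B_k$ of [KK]: remove a matching of size $(k-1)/2$ from $K_{k+1}$ and join its ends to a new vertex. In each case the bound $\nu_k\le k(n-1)/2$ shows that equality holds. ∎

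## 9. Proof of Theorem 2

We reduce from 3SAT in which each clause has three distinct variables and each variable occurs five times. For some absolute $\gamma>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment fails at least a $\gamma$ fraction of the clauses [F]. Let $N$ be the number of clauses.

**Links.** For $0\le j<k$, a *$j$-link* between $u$ and $v$ is the following gadget.

- For multigraphs, it is a path $uabv$ with edge multiplicities $j$, $k-j$, $j$.
- For simple graphs, take a $K_{k,k}$ with a matching $a_1b_1,\dots,a_jb_j$, where the $a_i$ lie on the same side. Replace each $a_ib_i$ by $ua_i$ and $b_iv$.

Interior vertices of a link have degree $k$. In any $k$-edge-colouring of a link, $u$ and $v$ see the same $j$ colours, as one sees by counting each colour on the two sides. Every set of $j$ colours can occur. In the simple case this holds because $K_{k,k}$ has a $k$-edge-colouring with a matching of $k-1$ edges of distinct colours.

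**Construction.** For each variable take a cycle of length $20$, called its *ring*. The two perfect matchings of the ring represent the two truth values.

For each occurrence of the variable, designate a ring edge from the matching that makes this literal false. Choose the five designated edges to form an induced matching. Join the ends of each designated edge by a $(k-2)$-link. Attach $k-1$ pendant edges to every other ring vertex.

For a clause with designated edges $u_1v_1,u_2v_2,u_3v_3$, add a vertex $w$. Add 1-links between the pairs $wu_1$, $v_1u_2$, $v_2u_3$ and $v_3w$.

Ring vertices have degree $k+1$, and all other vertices have degree at most $k$. Let $T=\frac12\sum_v\min\{\deg v,k\}$. Then $\nu_k\le T$. Moreover $T=O(k^2N)$ for simple graphs and $T=O(kN)$ for multigraphs.

**Satisfiable formulas.** Take all non-ring edges, together with the ring matchings of a satisfying assignment. These are $T$ edges, and we colour them as follows.

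Use colours $3,\dots,k$ at the ends of the $(k-2)$-links. In each clause, use colour 1 at the ends of the 1-links before the first true literal, and colour 2 at the ends of the later ones.

At each end of a designated edge, give the chosen ring edge the remaining colour from $\{1,2\}$. This is consistent: a designated edge is chosen only for a false literal, and there the two 1-links have the same colour. The other chosen ring edges and the pendant edges can then be coloured greedily. So $\nu_k=T$.

**Soundness.** Suppose a $k$-edge-colourable subgraph has $T-t$ edges. At most $2t$ vertices $v$ have degree less than $\min\{\deg v,k\}$ in it. Call a variable *spoiled* if such a vertex lies in its ring, among its pendant vertices, or in the interior of a link attached to its ring. At most $4t$ variables are spoiled.

For an unspoiled variable, all attached links and pendant edges are present. The chosen ring edges therefore form a perfect matching, which defines a truth value.

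Suppose a clause has three unspoiled variables and all its literals are false. Then each edge $u_iv_i$ is present, so the 1-links at $u_i$ and $v_i$ have the same colour. Hence the two edges at $w$ have the same colour, which is impossible.

So some assignment fails at most $20t$ clauses. If every assignment fails at least $\gamma N$ clauses, then $\nu_k\le T-\gamma N/20$. Both hardness bounds follow. ∎

## References

[AFK] S. Arora, A. Frieze, H. Kaplan, A new rounding procedure for the assignment problem with applications to dense graph arrangement problems, *Math. Program.* 92 (2002).

[BF] J. Beck, T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981).

[CDG+] M. Christoph, N. Draganić, A. Girão, E. Hurley, L. Michel, A. Müyesser, Cycle-factors of regular graphs via entropy, arXiv:2507.19417.

[CFS] G. Chen, F. Folz, S. Shan, A sharp form of the Overfull Conjecture, arXiv:2611.32763.

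[CJZ] G. Chen, G. Jing, W. Zang, Proof of the Goldberg–Seymour conjecture on edge-colorings of multigraphs, arXiv:1901.10316.

[F] U. Feige, A threshold of ln n for approximating set cover, *J. ACM* 45 (1998).

[FOW] U. Feige, E. Ofek, U. Wieder, Approximating maximum edge coloring in multigraphs, *APPROX* 2002.

[GLS] M. Grötschel, L. Lovász, A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.

[JS] M. Jerrum, A. Sinclair, Approximating the permanent, *SIAM J. Comput.* 18 (1989).

[KK] M. Kamiński, Ł. Kowalik, Beyond the Vizing's bound for at most seven colors, arXiv:1211.5031.

[NI] H. Nagamochi, T. Ibaraki, A linear-time algorithm for finding a sparse k-connected spanning subgraph of a k-connected graph, *Algorithmica* 7 (1992).

[P] M. Plantholt, A combined logarithmic bound on the chromatic index of multigraphs, *J. Graph Theory* 73 (2013).

[PR] L. Perković, B. Reed, Edge coloring regular graphs of high degree, *Discrete Math.* 165/166 (1997).

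[Sc] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[Se] P. Seymour, On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte, *Proc. London Math. Soc.* 38 (1979).

[Sh] S. Shan, The overfull conjecture on graphs of odd order and large minimum degree, arXiv:2205.08564.
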